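\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\I}{\mathcal{I}_1}
\newcommand{\A}{\mathcal{A}}
\newcommand{\us}{\overline{u}}
\newcommand{\xs}{\overline{x}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[From Peierls-Nabarro to the dislocation continuum]{From the Peierls-Nabarro model to the dislocation continuum: a proof with one layer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 35B25, 35D40, 74E15.}
\keywords{Peierls-Nabarro model, half Laplacian, dislocation dynamics, Orowan's law, viscosity solutions.}

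\begin{document}

\begin{abstract}
We study the one-dimensional evolutive Peierls-Nabarro model, a reaction-diffusion equation with the half Laplacian and a periodic potential. Patrizi and Sangsawang proved that, when the number of dislocations diverges, its rescaled solutions converge to the solution of Head's equation for the dislocation continuum. We give a short proof of their theorem under the same assumptions. Instead of building a barrier out of many transition layers, we touch the solution at one point with one layer. All the other dislocations are controlled at once by an odd staircase function.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the limit as $\ep\to0$ of the problem
\begin{equation}\label{uepeq}
\begin{cases}
\delta\p_t u^\ep=\I[u^\ep]-\dfrac1\delta W'\left(\dfrac{u^\ep}{\ep}\right)&\text{in }(0,+\infty)\times\R\\
u^\ep(0,\cdot)=u_0&\text{on }\R.
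\end{cases}
\end{equation}
Here $0<\ep<1$, the parameter $\delta=\delta_\ep>0$ tends to $0$ with $\ep$, and $\I=-(-\Delta)^{1/2}$ acts in the space variable:
$$\I[v](x)=\frac1\pi PV\int_\R\frac{v(x+h)-v(x)}{h^2}\,dh.$$
The potential and the initial datum are required to satisfy
\begin{equation}\label{Wass}
\begin{cases}
W\in C^{2,\beta}(\R)\text{ for some }0<\beta<1,\quad W\text{ is $1$-periodic},\\
W=0\text{ on }\Z,\quad W>0\text{ on }\R\setminus\Z,\quad \alpha:=W''(0)>0,
\end{cases}
\end{equation}
and
\begin{equation}\label{u0ass}
u_0\in C^{1,1}(\R),\quad u_0\text{ is non-decreasing},
\end{equation}
where $C^{1,1}(\R)=W^{2,\infty}(\R)$, so that $u_0$ is bounded.

Problem \eqref{uepeq} is a rescaling of the Peierls-Nabarro model for parallel straight dislocations in a crystal; see \cite{hl,ps} for the physical background. A single dislocation at rest corresponds to the transition layer $\phi$, defined by
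\begin{equation}\label{phi}
\begin{cases}
\I[\phi]=W'(\phi),\quad\phi'>0\quad\text{in }\R,\\
\phi(-\infty)=0,\quad\phi(0)=\frac12,\quad\phi(+\infty)=1,
\end{cases}
\end{equation}
and its mobility is
\begin{equation}\label{c0}
c_0:=\left(\int_\R(\phi')^2\right)^{-1}.
\end{equation}
The solution $u^\ep$ develops about $1/\ep$ such layers, of height $\ep$ and width $\ep\delta$, at mutual distance of order $\ep$. Their collective motion is described by the integrated form of an equation of Head \cite{H},
\begin{equation}\label{ubareq}
\begin{cases}
\p_tu=c_0\,\p_xu\,\I[u]&\text{in }(0,+\infty)\times\R\\
u(0,\cdot)=u_0&\text{on }\R,
\end{cases}
\end{equation}
which expresses Orowan's law. Problem \eqref{ubareq} has exactly one bounded viscosity solution $\us$ that is non-decreasing in $x$ (see Section \ref{compsub}). Our purpose is to give a short proof of the following theorem of Patrizi and Sangsawang \cite[Theorem 1.1]{ps}.

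\begin{thm}\label{mainthm}
Under \eqref{Wass} and \eqref{u0ass}, the viscosity solutions $u^\ep$ of \eqref{uepeq} converge to $\us$ as $\ep\to0$, uniformly on the compact subsets of $[0,+\infty)\times\R$.
\end{thm}

\begin{rem}
As in \cite{ps}, the rate at which $\delta_\ep$ tends to $0$ is arbitrary.
\end{rem}

In \cite{ps}, $u^\ep$ is compared with a sum of about $1/\ep$ corrected layers. This requires an approximation of $\I$ by singular sums over the dislocation points, expansions at infinity of the layer and of its corrector, and estimates of the interactions between layers. Separate barriers are needed at $t=0$ and at infinity. Test functions with zero gradient are avoided by means of the global smooth solutions of Castro and C\'ordoba \cite{cc}.

None of these ingredients is used below. The theorem follows from one pointwise argument, Proposition \ref{mainprop}, which involves a single layer, allows the gradient to vanish, and also gives the initial condition. From the literature we take only the layer $\phi$ and the well-posedness of \eqref{uepeq} and \eqref{ubareq}, with their comparison principles. No result of \cite{ps} is used.

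\subsection{Brief review of the literature}
For $\ep=1$ and finitely many layers, Gonz\'alez and Monneau \cite{gm} derived the discrete dislocation dynamics in the limit $\delta\to0$; for the case of collisions see van Meurs and Patrizi \cite{vmp}. For $\delta=1$, Monneau and Patrizi homogenized the equation \cite{mp} and then recovered Orowan's law at small density \cite{mp2}. The simultaneous limit is due to Patrizi and Sangsawang \cite{ps}. In \cite{ps2} they extended it to non-monotone data, in general under a condition relating $\delta$ and $\ep$. That paper also relies on sums of layers and on the discrete approximation of $\I$, and we know of no other proof of Theorem \ref{mainthm}. Non-monotone data are not considered here. A local analogue of \eqref{uepeq}, leading to mean curvature flow, was studied by Jerrard \cite{j}.

Several of our tools are borrowed. As in \cite{ps}, the framework is that of the half-relaxed limits of Barles and Perthame \cite{bp} and of the perturbed test functions of Evans \cite{e}. The corrected layer of Lemma \ref{qlem} is the ansatz of \cite{gm}, except that an approximate corrector is enough for us. The use of an odd integer-part function inside the nonlocal operator comes from the work of Forcadel, Imbert and Monneau \cite{fim} on particle systems; see also \cite{vmpp}. Reading a phase field through its layer profile is a familiar idea in front propagation, see \cite{bss}. What we add is the integer-valued sup-convolution \eqref{Udef}, which brings the staircase argument to bear directly on the phase field.

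\subsection{Organization of the paper}
Section \ref{strategysec} explains the idea, and Section \ref{prelimsec} collects the preliminary results. The main argument is in Section \ref{mainsec}, and it is completed by comparison in Section \ref{comparisonsec}. Two auxiliary lemmas are proved in Section \ref{lemmatasec}.

\subsection{Notations}
We write $H$ for the Heaviside function and $\lfloor a\rfloor$ for the largest integer not exceeding $a$. Note that $\lfloor\cdot\rfloor$ is upper semicontinuous. For $r>0$ we split $\I=\I^{1,r}+\I^{2,r}$, where
\begin{align*}
\I^{1,r}[v](x)&=\frac1\pi PV\int_{|h|\le r}\frac{v(x+h)-v(x)}{h^2}\,dh,\\
\I^{2,r}[v](x)&=\frac1\pi\int_{|h|>r}\frac{v(x+h)-v(x)}{h^2}\,dh.
\end{align*}
The half-relaxed limits of $u^\ep$ on $[0,+\infty)\times\R$ are
$$u^+(t,x):=\limsup_{\substack{\ep\to0\\(t',x')\to(t,x)}}u^\ep(t',x'),\qquad
u^-(t,x):=\liminf_{\substack{\ep\to0\\(t',x')\to(t,x)}}u^\ep(t',x').$$
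Finally, $C_0(\R)$ is the space of continuous functions vanishing at infinity, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\R)$.

\section{Strategy and heuristic of the proof}\label{strategysec}

This section is only a guide, and nothing in it is used later. Suppose that a test function $\eta$ touches $u^+$ from above at a point where $\p_x\eta=p$ and $\I[\eta]=L$. We want to show that $\p_t\eta\le c_0pL$ there.

\subsection{Selection of one layer}
At each point $(t,x)$ we place a copy of the layer, restricted to a window of size $r\ep$. We raise it by multiples of $\ep$ and call $U^\ep(t,x)$ the last height at which $u^\ep$ still reaches it. The function $U^\ep$ is close to $u^\ep$ and takes values in $\ep\Z$. If we leave a maximum point of $U^\ep-\eta$ in a direction along which $\eta$ decreases, then $U^\ep$ must drop at once by a whole step. It follows that, for any $c$ with $\p_t\eta>cp$, a layer travelling with velocity $-c$ touches $u^\ep$ from above.

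\subsection{The stress at the contact point}
The same rounding shows that, at scale $\ep$, the difference between $u^\ep$ and the selected layer lies asymptotically below a staircase $S(h)$ of mean slope $p$. The function $S(h)-ph$ is bounded and odd, so its integral against $h^{-2}$ over $\{|h|>r\}$ is zero. Hence the stress exerted by all the other dislocations is at most $L+o(1)$. A layer needs the stress $c/c_0$ to travel with velocity $-c$. Thus $c\le c_0L$ whenever $\p_t\eta>cp$, which is the desired inequality.

\section{Preliminary results}\label{prelimsec}

\subsection{The functions $\phi$ and $q$}
The following result is due to Cabr\'e and Sol\`a-Morales \cite{csm}.

\begin{lem}\label{philem}
Under \eqref{Wass}, problem \eqref{phi} has a unique solution $\phi$. It is of class $C^2$, and $\phi'\in C_0(\R)$.
\end{lem}

The next lemma says that a slightly corrected layer travels with velocity $-c_0\ell$ under a stress $\ell$, up to an arbitrarily small error.

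\begin{lem}\label{qlem}
Let $\ell\in\R$ and $\sigma>0$. There is a smooth function $\psi$, bounded together with its derivatives, such that for all small $\delta$ the function
\begin{equation}\label{qdef}
q(s):=\phi\left(\frac s\delta\right)+\delta\psi\left(\frac s\delta\right)
\end{equation}
satisfies
\begin{equation}\label{qineq}
\delta c_0\ell\,q'\ge\I[q]-\frac1\delta W'(q)+\ell-\sigma\quad\text{in }\R.
\end{equation}
\end{lem}

The proof is in Section \ref{lemmatasec}.

\subsection{Definition of viscosity solution}
Let $F(u,p,L)$ be continuous, and non-decreasing in $L$.

\begin{de}\label{viscdef}
A bounded upper semicontinuous function $u$ is a viscosity subsolution of $\p_tu=F(u,\p_xu,\I[u])$ in an open time strip if
$$\p_t\eta\le F(u,\p_x\eta,\I[\eta])\quad\text{at }(t_0,x_0)$$
whenever $\eta$ is bounded and $C^2$, and $u-\eta$ attains at $(t_0,x_0)$ its maximum over $J\times\R$ for some neighborhood $J$ of $t_0$. Supersolutions are defined symmetrically, and a solution is both a sub and a supersolution.
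\end{de}

We will use two standard facts: the long range part of $\I$ can be evaluated on the solution itself (see \cite{bi}), and it is enough to touch at earlier times. They are combined in the next lemma, whose proof is included in Section \ref{lemmatasec}.

\begin{lem}\label{touchlem}
Let $v$ be a bounded viscosity solution of
\begin{equation}\label{veq}
\delta\p_\tau v=\I[v]-\frac1\delta W'(v)
\end{equation}
in an open strip containing $\{0\}\times\R$. Let $\varphi\in C^2(\R^2)$, $\tau_0>0$ and $0<r<\rho$. If $v\le\varphi$ in $[-\tau_0,0]\times[s_0-\rho,s_0+\rho]$, with equality at $(0,s_0)$, then
\begin{equation}\label{touchineq}
\delta\p_\tau\varphi\le\I^{1,r}[\varphi]+\I^{2,r}[v]-\frac1\delta W'(v)
\end{equation}
at $(0,s_0)$.
\end{lem}

\subsection{Comparison principle and existence results}\label{compsub}
For the following proposition see \cite{jk} and \cite[Section 2]{gm}.

\begin{prop}\label{uepprop}
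Bounded sub and supersolutions of the equation in \eqref{uepeq} that are ordered at $t=0$ remain ordered. Problem \eqref{uepeq} has a unique bounded viscosity solution $u^\ep\in C([0,+\infty)\times\R)$.
\end{prop}

The constants in $\ep\Z$ and the space translates of $u^\ep$ solve the same equation. Hence, by comparison,
\begin{equation}\label{apriori}
|u^\ep|\le M:=\|u_0\|_\infty+1\quad\text{and}\quad u^\ep\text{ is non-decreasing in }x.
\end{equation}
Both properties pass to $u^+$ and $u^-$.

For the limit problem we refer to \cite[Theorem 5]{imr} and \cite{bkm}.

\begin{prop}\label{limitprop}
Let $u_0$ be bounded and Lipschitz continuous. If $u$ and $v$ are a bounded subsolution and a bounded supersolution of
\begin{equation}\label{abseq}
\p_tu=c_0|\p_xu|\,\I[u]\quad\text{in }(0,+\infty)\times\R,
\end{equation}
semicontinuous up to $t=0$ and such that $u(0,\cdot)\le u_0\le v(0,\cdot)$, then $u\le v$. Equation \eqref{abseq} has a unique bounded continuous solution $\us$ with initial datum $u_0$.
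\end{prop}

By comparison with its translates, $\us$ is non-decreasing in $x$ if $u_0$ is. A test function touching a non-decreasing function has $\p_x\eta\ge0$ at the contact point. So the absolute value can be dropped for such functions, and $\us$ is the unique non-decreasing viscosity solution of \eqref{ubareq}.

\section{Proof of Theorem \ref{mainthm}}\label{mainsec}

Since $u^-\le u^+$, and since equality of the two half-relaxed limits means locally uniform convergence, it suffices to prove that
\begin{equation}\label{goal}
u^+\le\us\le u^-\quad\text{in }[0,+\infty)\times\R.
\end{equation}
In Section \ref{comparisonsec} we deduce \eqref{goal} from the following proposition.

\begin{prop}\label{mainprop}
Let $J\subset[0,+\infty)$ be a compact interval which is a relative neighborhood of $t_0$, and let $\eta\in C^2(J\times\R)$ be bounded. Assume that $u^+-\eta$ attains its maximum over $J\times\R$ at $(t_0,x_0)$. If $t_0=0$, assume also that $u^+(0,x_0)>u_0(x_0)$. Set
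$$p:=\p_x\eta(t_0,x_0),\qquad L:=\I[\eta(t_0,\cdot)](x_0).$$
Then $p\ge0$ and $\p_t\eta(t_0,x_0)\le c_0pL$.
\end{prop}

\begin{proof}
The monotonicity of $u^+$ gives $p\ge0$. Suppose that $\p_t\eta(t_0,x_0)>c_0pL$.

\medskip
\noindent{\em Step 1: choice of the constants.}
We may assume that the maximum is zero, so that $\eta\ge-M$. Adding to $\eta$ the function
$$(t-t_0)^2+(2M+2)\frac{(x-x_0)^2}{R^2+(x-x_0)^2}$$
preserves its first derivatives at $(t_0,x_0)$ and increases $L$ by $(2M+2)/R$. For $R$ large the strict inequality persists. We may therefore assume also that the maximum is strict and that $\eta\ge M+1$ for large $|x|$.

Fix $\ell>L$ close to $L$, and then $r>0$ small, so that, with $c:=c_0\ell$,
\begin{equation}\label{constants}
\p_t\eta(t_0,x_0)>cp,\qquad 2rp<1,\qquad L+2r<\ell.
\end{equation}
Let $q$ be given by Lemma \ref{qlem} with this $\ell$ and with $\sigma=r$, and set
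$$Q(s):=q(s)+s^2.$$
For small $\ep$ we have $|q|\le2$. As $\ep\to0$, $q\to H$ uniformly outside every neighborhood of $0$.

\medskip
\noindent{\em Step 2: selection of one layer.}
Define
\begin{equation}\label{Udef}
U^\ep(t,x):=\ep\left\lfloor\max_{|s|\le2r}\left\{\frac{u^\ep(t,x+\ep s)}{\ep}-Q(s)\right\}\right\rfloor.
\end{equation}
This function is upper semicontinuous and, for some $C$ independent of $\ep$,
$$u^\ep(t,x)-C\ep\le U^\ep(t,x)\le u^\ep(t,x+2r\ep)+C\ep.$$
Thus the upper half-relaxed limit of $U^\ep$ is $u^+$, and $U^\ep(0,\cdot)\to u_0$ uniformly. Moreover $U^\ep-\eta\le-1/2$ outside a fixed compact subset of $J\times\R$ for small $\ep$. Since the maximum of $u^+-\eta$ is strict, along a sequence $\ep\to0$ the function $U^\ep-\eta$ attains its maximum over $J\times\R$ at points $(t_\ep,x_\ep)$ such that
$$(t_\ep,x_\ep)\to(t_0,x_0),\qquad U^\ep(t_\ep,x_\ep)\to u^+(t_0,x_0).$$
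If $t_\ep=0$ along a subsequence, then $t_0=0$ and $u^+(0,x_0)=u_0(x_0)$, which is excluded. Hence $t_\ep$ is positive and interior to $J$ for small $\ep$.

We now rescale around $(t_\ep,x_\ep)$, omitting the dependence on $\ep$ from the notation:
\begin{align*}
v(\tau,s)&:=\frac{u^\ep(t_\ep+\ep\tau,x_\ep+\ep s)-U^\ep(t_\ep,x_\ep)}{\ep},\\
\zeta(\tau,y)&:=\frac{\eta(t_\ep+\ep\tau,x_\ep+\ep y)-\eta(t_\ep,x_\ep)}{\ep}.
\end{align*}
Since $U^\ep(t_\ep,x_\ep)\in\ep\Z$ and $W$ is periodic, $v$ solves \eqref{veq} for $\tau>-t_\ep/\ep$. Also, $\zeta(0,y)\to py$ locally uniformly in $y$.

The maximality of $(t_\ep,x_\ep)$ says that the integer $\lfloor\max_{|s|\le2r}\{v(\tau,y+s)-Q(s)\}\rfloor$ is at most $\zeta(\tau,y)$, hence at most $\lfloor\zeta(\tau,y)\rfloor$. Therefore, whenever $t_\ep+\ep\tau\in J$,
\begin{equation}\label{key}
v(\tau,y+s)\le Q(s)+\lfloor\zeta(\tau,y)\rfloor+1\qquad\text{for }y\in\R,\ |s|\le2r.
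\end{equation}
At $(\tau,y)=(0,0)$ that integer is zero, so $v(0,s_\ep)\ge Q(s_\ep)$ for some $|s_\ep|\le2r$.

By \eqref{constants}, $\p_t\eta-c\,\p_x\eta>0$ at $(t_\ep,x_\ep)$ for small $\ep$. So there is $\tau_\ep>0$ such that $\zeta(\tau,-c\tau)<0$, that is $\lfloor\zeta(\tau,-c\tau)\rfloor+1\le0$, for $-\tau_\ep\le\tau<0$. Taking $y=-c\tau$ in \eqref{key}, and using the continuity of $v$ to reach $\tau=0$, we obtain
\begin{equation}\label{contact}
\begin{cases}
v(\tau,s)\le Q(s+c\tau)\quad\text{for }-\tau_\ep\le\tau\le0,\ |s+c\tau|\le2r,\\
v(0,s_\ep)=Q(s_\ep).
\end{cases}
\end{equation}

\medskip
\noindent{\em Step 3: the staircase.}
We claim that, whenever $z_\ep\to z\ne0$,
\begin{equation}\label{stair}
\limsup_{\ep\to0}\big(v(0,z_\ep)-q(z_\ep)\big)\le S(z):=
\begin{cases}
\lfloor pz\rfloor&\text{if }z>0\\
\min\{\lfloor pz\rfloor+1,0\}&\text{if }z<0.
\end{cases}
\end{equation}
Let $0<a<\min\{2r,|z|\}$, and note that $Q(-a)\to a^2$. Inequality \eqref{key} with $\tau=0$, $s=-a$ and $y=z_\ep+a$ gives
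$$\limsup_{\ep\to0}v(0,z_\ep)\le a^2+\lfloor p(z+a)\rfloor+1.$$
If $z<0$, the monotonicity of $v$ and \eqref{contact} also give $v(0,z_\ep)\le v(0,-a)\le Q(-a)$ for small $\ep$, so the same upper limit is at most $a^2$. Letting $a\to0$ and using $q(z_\ep)\to H(z)$, we get \eqref{stair}.

Outside a countable set, $S(z)=\operatorname{sgn}(z)\lfloor p|z|\rfloor$. This includes the case $p=0$, in which $S\equiv0$. Hence $S(z)-pz$ is bounded and odd almost everywhere.

Since $2rp<1$, we also have $S(z)=0$ for $0<|z|\le2r$. Now $v(0,s_\ep)-q(s_\ep)=s_\ep^2$, so by \eqref{stair} a limit point $z\neq0$ of $s_\ep$ would satisfy $z^2\le S(z)=0$. Consequently
\begin{equation}\label{sto0}
s_\ep\to0.
\end{equation}

\medskip
\noindent{\em Step 4: the long range interaction.}
We show that
\begin{equation}\label{longrange}
\limsup_{\ep\to0}\I^{2,r}[v(0,\cdot)-q](s_\ep)\le L.
\end{equation}
Write $v(0,\cdot)-q=\zeta(0,\cdot)+w$. By a change of variables,
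$$\I^{2,r}[\zeta(0,\cdot)](s_\ep)=\I^{2,\ep r}[\eta(t_\ep,\cdot)](x_\ep+\ep s_\ep)\to L.$$
The limit follows by dominated convergence, because for $(t,x)$ near $(t_0,x_0)$
$$|\eta(t,x+h)+\eta(t,x-h)-2\eta(t,x)|\le C\min\{h^2,1\}.$$
As for $w$, inequality \eqref{key} with $\tau=s=0$ gives $w\le5$ on $\R$. By \eqref{sto0} and \eqref{stair}, we have $w(s_\ep)=s_\ep^2-\zeta(0,s_\ep)\to0$ and $\limsup_{\ep\to0}w(s_\ep+h)\le S(h)-ph$ for every $h\ne0$. The measure $h^{-2}dh$ is finite on $\{|h|>r\}$, so Fatou's lemma and oddness yield
$$\limsup_{\ep\to0}\I^{2,r}[w](s_\ep)\le\frac1\pi\int_{|h|>r}\frac{S(h)-ph}{h^2}\,dh=0.$$
This proves \eqref{longrange}.

\medskip
\noindent{\em Step 5: the equation at the contact point.}
By \eqref{contact} and \eqref{sto0}, for small $\ep$ Lemma \ref{touchlem} applies with $\varphi(\tau,s)=Q(s+c\tau)$, $s_0=s_\ep$, $\rho=3r/2$ and $\tau_0$ small. Since $\I^{1,r}[Q]=\I^{1,r}[q]+2r/\pi$, it gives, at the point $s_\ep$,
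$$\delta c\,q'+2\delta cs_\ep\le\I[q]+\frac{2r}{\pi}+\I^{2,r}[v(0,\cdot)-q]-\frac1\delta W'(q+s_\ep^2).$$
Combining this with \eqref{qineq}, where $c_0\ell=c$ and $\sigma=r$, we find
\begin{equation}\label{final}
\ell\le2r+\I^{2,r}[v(0,\cdot)-q](s_\ep)-2\delta cs_\ep+E_\ep,
\end{equation}
with
$$E_\ep:=\frac{W'(q(s_\ep))-W'(q(s_\ep)+s_\ep^2)}{\delta}.$$
If $|s_\ep|\le\delta^{3/4}$, then $E_\ep\le\|W''\|_\infty\delta^{1/2}$. Otherwise $|s_\ep|/\delta>\delta^{-1/4}$. In that case, by \eqref{qdef} and \eqref{sto0}, both $q(s_\ep)$ and $q(s_\ep)+s_\ep^2$ are within $o(1)$ of the integer $H(s_\ep)$. Since $W'$ is increasing near the integers, $E_\ep\le0$ for small $\ep$. Altogether $\limsup_{\ep\to0}E_\ep\le0$.

Letting $\ep\to0$ in \eqref{final} and using \eqref{longrange}, we obtain $\ell\le L+2r$. This contradicts \eqref{constants}.
\end{proof}

\section{Comparison between $u^+$ and $u^-$: proof of \eqref{goal}}\label{comparisonsec}

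Proposition \ref{mainprop} with $t_0>0$ says that $u^+$ is a subsolution of \eqref{abseq}. To check the initial condition, fix $\xs\in\R$ and $\sigma>0$, and set
$$\eta(t,x):=u_0(\xs)+\sigma+Kb(x)+\Lambda t,\qquad b(x):=\frac{(x-\xs)^2}{1+(x-\xs)^2}.$$
Here $K>2M$ is so large that $\eta(0,\cdot)\ge u_0$, and $\Lambda>c_0K^2\|b'\|_\infty\|\I[b]\|_\infty$. The upper semicontinuous function $u^+-\eta$ is negative outside a compact subset of $[0,+\infty)\times\R$. If it were positive somewhere, it would have a positive maximum at some point $(t_0,x_0)$, and $t_0=0$ would imply $u^+(0,x_0)>u_0(x_0)$. Proposition \ref{mainprop} would then give $\Lambda\le c_0K^2b'(x_0)\,\I[b](x_0)$, which is false. Hence $u^+\le\eta$, and in particular $u^+(0,\xs)\le u_0(\xs)+\sigma$. Thus $u^+(0,\cdot)\le u_0$, and Proposition \ref{limitprop} gives $u^+\le\us$.

The other inequality follows by symmetry. The function $-u^\ep(t,-x)$ solves \eqref{uepeq} with potential $W(-\,\cdot)$ and initial datum $-u_0(-\,\cdot)$, which again satisfy \eqref{Wass} and \eqref{u0ass}. The layer of the new potential is $1-\phi(-\,\cdot)$, so $c_0$ is unchanged, and the solution of the new limit problem is $-\us(t,-x)$. The inequality just proved now reads $-u^-(t,-x)\le-\us(t,-x)$. This establishes \eqref{goal}, and with it Theorem \ref{mainthm}. \qed

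\section{Proofs of Lemmas \ref{qlem} and \ref{touchlem}}\label{lemmatasec}

\subsection{Proof of Lemma \ref{qlem}}
Consider the linearized operator
$$\A f:=-\I[f]+W''(\phi)f,$$
which is symmetric and maps $H^1(\R)$ into $L^2(\R)$. The function $\phi'$ is bounded and has integral $1$, so it belongs to $L^2(\R)$. Differentiating \eqref{phi} in the sense of distributions gives $\I[\phi']=W''(\phi)\phi'\in L^2(\R)$. Since $-\I$ has symbol $|\xi|$, it follows that $\phi'\in H^1(\R)$ and $\A\phi'=0$.

\medskip
\noindent{\em Step 1: the range of $\A$ is the orthogonal complement of $\phi'$.}
We first determine the kernel through the ground state representation (see for instance \cite{fs}). Recall that
$$\langle-\I[f],g\rangle=\frac1{2\pi}\iint\frac{(f(x)-f(y))(g(x)-g(y))}{(x-y)^2}\,dx\,dy.$$
For $f\in C_c^\infty(\R)$, subtracting $0=\langle\A\phi',f^2/\phi'\rangle$ from $\langle\A f,f\rangle$ and expanding, we get
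$$\langle\A f,f\rangle=\frac1{2\pi}\iint\frac{\phi'(x)\phi'(y)}{(x-y)^2}\left(\frac{f(x)}{\phi'(x)}-\frac{f(y)}{\phi'(y)}\right)^2dx\,dy.$$
By density and Fatou's lemma, the inequality $\ge$ holds for all $f\in H^1(\R)$. So the kernel of $\A$ is spanned by $\phi'$.

Next, $\A$ is the sum of the isomorphism $\alpha-\I:H^1(\R)\to L^2(\R)$ and of the multiplication by $W''(\phi)-\alpha\in C_0(\R)$, which is compact between these spaces. By the Fredholm alternative, the range of $\A$ has codimension one. By symmetry it is orthogonal to $\phi'$, and the assertion follows.

\medskip
\noindent{\em Step 2: an approximate corrector.}
Let
$$g:=\ell\left(1-\frac{W''(\phi)}{\alpha}-c_0\phi'\right)\in C_0(\R).$$
Since $\int\phi'=1$ and $\int W''(\phi)\phi'=W'(1)-W'(0)=0$, the definition \eqref{c0} of $c_0$ gives $\int g\phi'=0$. Take continuous, compactly supported functions $g_n$ converging uniformly to $g$. Then the functions
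$$\tilde g_n:=g_n-c_0\langle g_n,\phi'\rangle\phi'\in L^2(\R)\cap C_0(\R)$$
are orthogonal to $\phi'$ and still converge uniformly to $g$. By Step 1, there is $f\in H^1(\R)$ with $\A f\in C_0(\R)$ and $\|\A f-g\|_\infty<\sigma/2$.

Both $f$ and $\I[f]=W''(\phi)f-\A f$ belong to $C_0(\R)$, so their mollifications converge uniformly. As $\I$ commutes with mollification, we may assume that $f$ is smooth and bounded together with its derivatives. Then $\psi:=f+\ell/\alpha$ satisfies
$$|c_0\ell\phi'+\A\psi-\ell|=|\A f-g|<\frac\sigma2\quad\text{in }\R.$$

\medskip
\noindent{\em Step 3: conclusion.}
Evaluating $\phi$ and $\psi$ at $s/\delta$, and using \eqref{phi} and \eqref{Wass}, we have uniformly in $s$
\begin{align*}
\delta c_0\ell\,q'-\I[q]+\frac1\delta W'(q)
&=c_0\ell(\phi'+\delta\psi')-\I[\psi]+\frac{W'(\phi+\delta\psi)-W'(\phi)}{\delta}\\
&=c_0\ell\phi'+\A\psi+O(\delta^\beta).
\end{align*}
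For small $\delta$ the right-hand side is at least $\ell-\sigma$. \qed

\subsection{Proof of Lemma \ref{touchlem}}
Suppose first that $v\le\varphi$ in a full neighborhood of a segment $\Sigma=\{\tau_1\}\times[s_1-r,s_1+r]$ of the strip, with equality at $(\tau_1,s_1)$. Take smooth functions $v_n$ with $v\le v_n\le v+1/n$. Take also smooth cut-off functions $0\le\chi_n\le1$, equal to $1$ near $\Sigma$ and supported within distance $1/n$ of $\Sigma$. For large $n$ the functions $\chi_n\varphi+(1-\chi_n)v_n$ are uniformly bounded and touch $v$ from above at $(\tau_1,s_1)$. They equal $\varphi$ near $\Sigma$ and converge to $v$ outside $\Sigma$. Definition \ref{viscdef} and dominated convergence give \eqref{touchineq} at $(\tau_1,s_1)$.

In the situation of the lemma, let $\gamma,\theta>0$ and
$$\tilde\varphi(\tau,s):=\varphi(\tau,s)+\gamma\big(\tau^2+(s-s_0)^2\big)+\frac{\theta}{|\tau|}.$$
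The function $v-\tilde\varphi$ attains its maximum over $[-\tau_0,0)\times[s_0-\rho,s_0+\rho]$ at a point $(\tau_1,s_1)$, which tends to $(0,s_0)$ as $\theta\to0$ with $\gamma$ fixed. Since $r<\rho$, for small $\theta$ the first part applies to $\tilde\varphi$ plus a constant. The derivative of $\theta/|\tau|$ is positive for $\tau<0$, so
$$\delta(\p_\tau\varphi+2\gamma\tau_1)\le\I^{1,r}[\varphi]+\frac{2\gamma r}{\pi}+\I^{2,r}[v]-\frac1\delta W'(v)\quad\text{at }(\tau_1,s_1).$$
All the terms are continuous in $(\tau_1,s_1)$. We conclude by letting $\theta\to0$ and then $\gamma\to0$. \qed

\begin{thebibliography}{99}

\bibitem{bi}{\sc G. Barles and C. Imbert}, Second-order elliptic integro-differential equations: viscosity solutions' theory revisited, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, {\bf 25} (2008), 567-585.

\bibitem{bp}{\sc G. Barles and B. Perthame}, Exit time problems in optimal control and vanishing viscosity method, {\em SIAM J. Control Optim.}, {\bf 26} (1988), 1133-1148.

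\bibitem{bss}{\sc G. Barles, H. M. Soner and P. E. Souganidis}, Front propagation and phase field theory, {\em SIAM J. Control Optim.}, {\bf 31} (1993), 439-469.

\bibitem{bkm}{\sc P. Biler, G. Karch and R. Monneau}, Nonlinear diffusion of dislocation density and self-similar solutions, {\em Comm. Math. Phys.}, {\bf 294} (2010), 145-168. The results used here are in Section 3 of arXiv:0812.4979.

\bibitem{csm}{\sc X. Cabr\'e and J. Sol\`a-Morales}, Layer solutions in a half-space for boundary reactions, {\em Comm. Pure Appl. Math.}, {\bf 58} (2005), 1678-1732.

\bibitem{cc}{\sc A. Castro and D. C\'ordoba}, Global existence, singularities and ill-posedness for a nonlocal flux, {\em Adv. Math.}, {\bf 219} (2008), 1916-1936.

\bibitem{e}{\sc L. C. Evans}, The perturbed test function method for viscosity solutions of nonlinear PDE, {\em Proc. Roy. Soc. Edinburgh Sect. A}, {\bf 111} (1989), 359-375.

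\bibitem{fim}{\sc N. Forcadel, C. Imbert and R. Monneau}, Homogenization of some particle systems with two-body interactions and of the dislocation dynamics, {\em Discrete Contin. Dyn. Syst.}, {\bf 23} (2009), 785-826.

\bibitem{fs}{\sc R. L. Frank and R. Seiringer}, Non-linear ground state representations and sharp Hardy inequalities, {\em J. Funct. Anal.}, {\bf 255} (2008), 3407-3430.

\bibitem{gm}{\sc M. Gonz\'alez and R. Monneau}, Slow motion of particle systems as a limit of a reaction-diffusion equation with half-Laplacian in dimension one, {\em Discrete Contin. Dyn. Syst.}, {\bf 32} (2012), 1255-1286.

\bibitem{H}{\sc A. K. Head}, Dislocation group dynamics III. Similarity solutions of the continuum approximation, {\em Phil. Magazine}, {\bf 26} (1972), 65-72.

\bibitem{hl}{\sc J. P. Hirth and J. Lothe}, {\em Theory of dislocations}, second edition, Krieger, Malabar, 1992.

\bibitem{imr}{\sc C. Imbert, R. Monneau and E. Rouy}, Homogenization of first order equations with $u/\ep$-periodic Hamiltonians. Part II: application to dislocations dynamics, {\em Comm. Partial Differential Equations}, {\bf 33} (2008), 479-516.

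\bibitem{jk}{\sc E. R. Jakobsen and K. H. Karlsen}, Continuous dependence estimates for viscosity solutions of integro-PDEs, {\em J. Differential Equations}, {\bf 212} (2005), 278-318.

\bibitem{j}{\sc R. L. Jerrard}, Singular limits of scalar Ginzburg-Landau equations with multiple-well potentials, {\em Adv. Differential Equations}, {\bf 2} (1997), 1-38.

\bibitem{vmp}{\sc P. van Meurs and S. Patrizi}, Discrete dislocation dynamics with annihilation as the limit of the Peierls-Nabarro model in one dimension, {\em SIAM J. Math. Anal.}, {\bf 56} (2024); arXiv:2209.06709.

\bibitem{vmpp}{\sc P. van Meurs, M. A. Peletier and N. Po\v{z}\'ar}, Discrete-to-continuum convergence of charged particles in 1D with annihilation, {\em Arch. Ration. Mech. Anal.}, {\bf 246} (2022); arXiv:2009.05180.

\bibitem{mp}{\sc R. Monneau and S. Patrizi}, Homogenization of the Peierls-Nabarro model for dislocation dynamics, {\em J. Differential Equations}, {\bf 253} (2012), 2064-2105.

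\bibitem{mp2}{\sc R. Monneau and S. Patrizi}, Derivation of Orowan's law from the Peierls-Nabarro model, {\em Comm. Partial Differential Equations}, {\bf 37} (2012), 1887-1911.

\bibitem{ps}{\sc S. Patrizi and T. Sangsawang}, From the Peierls-Nabarro model to the equation of motion of the dislocation continuum, {\em Nonlinear Anal.}, {\bf 202} (2021), 112096; arXiv:2006.15073.

\bibitem{ps2}{\sc S. Patrizi and T. Sangsawang}, Derivation of the 1-D Groma-Balogh equations from the Peierls-Nabarro model, {\em Calc. Var. Partial Differential Equations}, {\bf 62} (2023); arXiv:2209.04532.

\end{thebibliography}
\end{document}
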